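# GENERATION OF RAY CLASS FIELDS BY QUOTIENTS AND PRODUCTS OF SIEGEL–RAMACHANDRA INVARIANTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all cases in which some nonzero power of a quotient of two Siegel–Ramachandra invariants fails to generate the ray class field over an imaginary quadratic field. There is no such case when the modulus has norm greater than 25. For products of $k$ invariants and large moduli we obtain the bound $2(2^{k/2}+1)^2$, which is attained for every even $k$.

## 1. Introduction

Fix an imaginary quadratic field $K$ and a nonzero proper ideal $\mathfrak f$ of $\mathcal O_K$. Each ray class $C\in\mathrm{Cl}(\mathfrak f)$ has a Siegel–Ramachandra invariant $g_{\mathfrak f}(C)$ in the ray class field $K_{\mathfrak f}$. Ramachandra [8] generated $K_{\mathfrak f}$ by a long product of such numbers and of values of $\Delta$. Schertz [10] showed that in many cases one invariant, or a quotient of two, is enough. Bettner and Schertz [1] found numerically that more general products are generators apart from trivial exceptions, and made a conjecture to that effect. Single invariants and their norms were studied further in [3, 6]. For generation by Weber values, see [4].

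Quotients are useful because they are units and often have roots of high order inside $K_{\mathfrak f}$. Koo and Yoon [5, Theorem 5.4] proved that
$$K_{\mathfrak f}=K\big(g_{\mathfrak f}(CA)^n/g_{\mathfrak f}(C)^n\big)\quad\text{for all } C\in \mathrm{Cl}(\mathfrak f)\text{ and all integers } n\ne0 \tag{1.1}$$
if $A$ is the class of a principal ideal, the order of $A$ is an odd prime, and every prime power exactly dividing $\mathfrak f$ satisfies certain lower bounds.

We shall remove all these hypotheses and list exactly the triples $(K,\mathfrak f,A)$ for which (1.1) fails (Theorem 4.5). In particular, **(1.1) holds for every $A\neq1$ as soon as $\mathcal N(\mathfrak f)>25$**, and 25 is optimal. Among the moduli $N\mathcal O_K$ the only exception is $N=5$, $K=\mathbb Q(\sqrt{-19})$.

We shall then treat products of powers of $k$ invariants. If $\mathcal N(\mathfrak f)>2(2^{k/2}+1)^2$, such a product generates $K_{\mathfrak f}$ unless its exponents are invariant under a nontrivial translation (Theorem 5.4). This bound is sharp for even $k$, but here we also need $\mathcal N(\mathfrak f)$ to exceed a large absolute constant. The last section applies Theorem 4.5 to the small generators of [5].

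The use of the Kronecker limit formula goes back to [8, 10], and counting characters is an idea of [5]. The characters used in [5] are ramified at every prime factor of $\mathfrak f$. We only ask them to be nontrivial on the decomposition groups, as is usual in work on Stark's conjectures [13]. The main task is to control small decomposition groups.

**Notation 1.1.** We write $d$ and $h$ for the discriminant and class number of $K$, $\mathcal N$ for the absolute norm, and $\mathfrak p_\ell$ for a prime ideal of norm $\ell$. For an ideal $\mathfrak a$ let $\phi(\mathfrak a)=|(\mathcal O_K/\mathfrak a)^\times|$, and let $\omega(\mathfrak a)$ be the number of roots of unity in $K$ congruent to 1 modulo $\mathfrak a$. Then
$$|\mathrm{Cl}(\mathfrak a)|=h\,\phi(\mathfrak a)\,\omega(\mathfrak a)/\omega(\mathcal O_K).\tag{1.2}$$
We identify $G=\mathrm{Cl}(\mathfrak f)$ with $\mathrm{Gal}(K_{\mathfrak f}/K)$ and let $G_0$ be the kernel of $G\to\mathrm{Cl}(\mathcal O_K)$. The number of distinct prime factors $\mathfrak p$ of $\mathfrak f$ is $r$, and $I_{\mathfrak p}\subset D_{\mathfrak p}$ are their inertia and decomposition groups. A cyclic group of order $m$ is denoted by $\mathsf C_m$.

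## 2. Siegel–Ramachandra invariants

For $(r_1,r_2)\in\mathbb Q^2\setminus\mathbb Z^2$ the Siegel function is
$$g_{(r_1,r_2)}(\tau)=-q_\tau^{(r_1^2-r_1+1/6)/2}e^{\pi ir_2(r_1-1)}(1-q_z)\prod_{n\ge1}(1-q_\tau^nq_z)(1-q_\tau^nq_z^{-1}),$$
where $z=r_1\tau+r_2$ and $q_z=e^{2\pi iz}$. Let $N$ be the least positive integer in $\mathfrak f$. For an integral ideal $\mathfrak c\in C$, write $\mathfrak f\mathfrak c^{-1}=[\omega_1,\omega_2]$ with $\mathrm{Im}(\omega_1/\omega_2)>0$, and $1=r_1\omega_1+r_2\omega_2$. Then $g_{\mathfrak f}(C)=g_{(r_1,r_2)}(\omega_1/\omega_2)^{12N}$. For $\alpha=\sum a_CC\in\mathbb Z[G]$ we put $g^\alpha=\prod g_{\mathfrak f}(C)^{a_C}$.

**Proposition 2.1.**

(i) *We have $g_{\mathfrak f}(C)\in K_{\mathfrak f}^\times$ and $g_{\mathfrak f}(C)^{C'}=g_{\mathfrak f}(CC')$, and $g_{\mathfrak f}(C')/g_{\mathfrak f}(C)$ is a unit.*

(ii) *For every character $\chi$ of $G$,*
$$S(\chi):=\sum_C\chi(C)\log|g_{\mathfrak f}(C)|=-6N\omega(\mathfrak f)L_{\mathfrak f}'(0,\chi),$$
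*where $L_{\mathfrak f}$ is the $L$-series without its Euler factors at the primes dividing $\mathfrak f$.*

*Proof.* See [7, Chapter 11, §1] for (i). Part (ii) is the second Kronecker limit formula in the form of [12]. ∎

Call $\chi$ *admissible* if it is nontrivial on $D_{\mathfrak p}$ for every $\mathfrak p\mid\mathfrak f$.

**Proposition 2.2.** *A class $B$ fixes $g^{n\alpha}$ for some $n\ne0$ if and only if $(1-\chi(B))\chi(\alpha)=0$ for all admissible $\chi$.*

*Proof.* For $\chi\ne1$ the primitive $L$-function has a simple zero at $s=0$. The factor removed at $\mathfrak p$ vanishes at $s=0$ exactly when $\chi(D_{\mathfrak p})=1$. So $S(\chi)\neq0$ if and only if $\chi$ is admissible.

Put $\beta=(1-B)\alpha$. The unit $g^\beta$ is a root of unity if and only if $\log|g^{C\beta}|=0$ for all $C$. The assertion now follows from $\sum_C\chi(C)\log|g^{C\beta}|=\overline{\chi(\beta)}S(\chi)$. ∎

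We say that a family of subgroups of $G$ *covers* if every character of $G$ is trivial on some member. A pair $(A,B)$ of nontrivial classes is *exceptional* if $\langle A\rangle$, $\langle B\rangle$ and the $D_{\mathfrak p}$ $(\mathfrak p\mid\mathfrak f)$ cover. By Proposition 2.2, (1.1) fails for $A\ne1$ if and only if some pair $(A,B)$ is exceptional. A pair stays exceptional when $A$ or $B$ is replaced by a nontrivial power.

## 3. Small decomposition groups

For $\mathfrak p\mid\mathfrak f$ write $\mathfrak f=\mathfrak p^a\mathfrak m$ with $\mathfrak p\nmid\mathfrak m$, and put $q=\mathcal N(\mathfrak p)$. Then $I_{\mathfrak p}$ is the kernel of $G\to\mathrm{Cl}(\mathfrak m)$, and $D_{\mathfrak p}$ is the preimage of $\langle[\mathfrak p]\rangle$. Put $e=|I_{\mathfrak p}|$ and $\delta=|D_{\mathfrak p}|=ef$. We attach a subscript to these symbols when necessary. If $e=1$ we identify $G$ with $\mathrm{Cl}(\mathfrak m)$.

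We have $\mathfrak p^f=(\pi)$ for some $\pi\equiv1\pmod{\mathfrak m}$. If $t$ is the trace of $\pi$, then
$$\mathcal N(\mathfrak m)\ \text{ divides }\ \mathcal N(\pi-1)=q^f+1-t,\qquad |t|\le2q^{f/2}.\tag{3.1}$$
If $\pi\notin\mathbb Z$, then $K=\mathbb Q(\sqrt{t^2-4q^f})$.

We have $\omega(\mathfrak m)>1$ only if $\mathfrak m\mid2$, or $d=-3$ and $\mathfrak m=(\sqrt{-3})$. For $d=-3,-4$ this forces $D_{\mathfrak p}=G$. So if $D_{\mathfrak p}\ne G$ or $r\ge4$, formula (1.2) gives
$$e=\tfrac12\phi(\mathfrak p^a)\ \text{ if }\mathfrak m\mid2\text{ and }\mathfrak f\nmid2,\qquad e=\phi(\mathfrak p^a)\ \text{ otherwise}.\tag{3.2}$$

**Lemma 3.1.** *Let $\mathfrak p$ and $\mathfrak q$ denote distinct prime factors of $\mathfrak f$.*

(i) *If $\mathfrak p$ has order $f$ in $\mathrm{Cl}(\mathcal O_K)$, then $D_{\mathfrak p}\cap G_0=I_{\mathfrak p}$.*

(ii) *If $d<-4$ and $\mathfrak f$ has an odd prime factor other than $\mathfrak p,\mathfrak q$, then $I_{\mathfrak p}\cap I_{\mathfrak q}=1$.*

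(iii) *If $f=2$ and $\mathfrak p$ is inert in a quadratic subextension of $K_{\mathfrak f}/K$, then $D_{\mathfrak p}\cap G^2\subset G_0$.*

(iv) *If $\mathfrak f\mid6$ and $\mathfrak q=\bar{\mathfrak p}$, then $D_{\mathfrak p}=D_{\mathfrak q}$.*

*Proof.* Part (i) is clear, and (ii) follows from $G_0=(\mathcal O_K/\mathfrak f)^\times/\{\pm1\}$. In (iii), the kernel of the quadratic character on $D_{\mathfrak p}$ is $I_{\mathfrak p}$.

For (iv) write $\mathfrak f=q\mathfrak n$. By (1.2), $\mathrm{Cl}(\bar{\mathfrak p}\mathfrak n)\to\mathrm{Cl}(\mathfrak n)$ is bijective. So $D_{\mathfrak p}$ is the preimage of $\langle[\mathfrak p]\rangle\subset\mathrm{Cl}(\mathfrak n)$, and likewise for $\bar{\mathfrak p}$. These two classes are inverse to each other, since $q\equiv-1\pmod{6/q}$. ∎

The following table lists the nonrational generators $\pi$ of prime ideal powers of the indicated norms, together with $c=|\mathrm{Cl}((\pi-1))|$. It is obtained by running through the values of $t$ and applying (1.2). Note that $|\mathrm{Cl}(\mathfrak m)|$ divides $c$.

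| $\mathcal N(\pi)$ | $d$: $(\mathcal N(\pi-1),\,c)$ |
|---|---|
| 2 | −4: (1,1), (5,1); −7: (2,1), (4,1); −8: (3,1) |
| 3 | −3: (1,1), (4,1), (7,1); −8: (2,1), (6,1); −11: (3,1), (5,2) |
| 4 | −3: (3,1), (7,1); −4: (5,1); −7: (2,1), (8,2); −15: (4,2), (6,2) |
| 5 | −4: (2,1), (4,1), (8,1), (10,1); −11: (3,1), (9,3); −19: (5,2), (7,3); −20: (6,2) |
| 8 | −4: (5,1), (13,3); −7: (4,1), (14,3); −8: (9,3); −23: (6,3), (12,6); −31: (8,6), (10,6) |
| 9 | −3: (7,1), (13,2); −4: (10,1); −8: (8,2), (12,2); −11: (5,2), (15,4); −20: (6,2), (14,6); −35: (9,6), (11,10) |
| 16 | −3: (13,2), (21,2); −4: (17,4); −7: (16,4), (18,4); −15: (10,4), (24,8); −39: (12,8), (22,20); −55: (14,12), (20,16) |

For $d=-39$ and $-55$ the class group is cyclic of order 4, generated by $\mathfrak p_2$.

We call $\mathfrak p$ *special* if $\mathfrak p^2=(\ell)$ with $\ell\in\{2,3\}$, and $\mathfrak f=\mathfrak p\mathfrak m$ with $\mathfrak m\mid 6/\ell$.

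**Lemma 3.2.**

(i) *If $G\neq1$, then $\delta\ge2$, with equality when $\mathfrak p$ is special.*

(ii) *If $\delta=2$ and some involution of $G$ lies outside $D_{\mathfrak p}$, then $\mathfrak p$ is special.*

(iii) *If $9$ divides $|G|$, at most one prime factor of $\mathfrak f$ has $\delta=3$.*

(iv) *Suppose that $\delta=4$, $r\ge2$, and some involution lies outside $D_{\mathfrak p}$. Suppose also that $\mathfrak p\mid2$ or $\mathfrak m\nmid2$. Then $\mathfrak p$ is of one of the following types:*

1. *$\mathfrak p^2=(2)$, $\mathfrak f=2\mathfrak m$, $\mathfrak m\mid3$;*
2. *$\mathfrak p^2=(2)$, $\mathfrak f=\mathfrak p\mathfrak m$, $\mathfrak m\mid5$;*
3. *$\mathfrak p^2=(3)$, $\mathfrak f=\mathfrak p\mathfrak m$, $\mathfrak m\mid4$;*
4. *$d=-19$, $\mathfrak f=(5)$;*
5. *$q=2$, and $(d,\mathfrak f)$ is $(-15,\mathfrak p\bar{\mathfrak p}^3\mathfrak p_3)$, $(-39,\mathfrak p\bar{\mathfrak p}^2\mathfrak p_3)$, or $(-55,\mathfrak p\bar{\mathfrak p}^j\mathfrak p_5)$ with $0\le j\le2$.*

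*In type 5, the decomposition group of the odd prime factor contains every involution.*

*Proof.* (i) If $\delta=1$, then $q\le3$, $f=1$ and $c>1$. The table gives $q=3$ and $\mathfrak m=\mathfrak p_5$, whence $e\ge2$, a contradiction. A special prime has $e=1$ and $f\le2$.

(ii) and (iv). Here $2f$ divides $|\mathrm{Cl}(\mathfrak m)|$. By (3.2), $q\in\{2,3,5\}$ and $q^f\in\{2,3,4,5,9,16\}$.

If $\pi\in\mathbb Z$, then $\mathfrak p$ is ramified and $\pi\in\{\pm2,\pm3,-4\}$, since $\pi=4$ would give $\mathfrak m\mid3$ and $f\le2$. By (3.2), $\mathfrak p$ is special if $\delta=2$, and is of type 1, 2 or 3 if $\delta=4$.

If $\pi\notin\mathbb Z$, the table leaves the following triples $(d,q^f,\mathcal N(\pi-1))$.

- $(-11,3,5)$. Then $G\cong\mathsf C_4$, so its only involution lies in $D_{\mathfrak p}$.
- $(-20,5,6)$. Then $G$ is again cyclic. Indeed it is a quotient of $\mathrm{Cl}(\mathfrak p_2\mathfrak p_3\mathfrak p_5)\cong\mathrm{Cl}(\mathfrak p_3\mathfrak p_5)$, a group of order 8 in which $\mathfrak p_2^2=(2)$ has order 4.
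- $(-11,9,15)$. Then $G=I_{\mathfrak p}\times I_{\mathfrak p_5}\cong\mathsf C_2\times\mathsf C_4$, and $D_{\mathfrak p}$ contains all involutions.
- $(-19,5,5)$, $(-15,16,24)$, $(-39,16,12)$, $(-55,16,20)$. These have $\delta=4$ and give types 4 and 5.

In type 5, let $\mathfrak r$ be the odd prime factor. Then $\mathrm{Cl}(\mathfrak f\mathfrak r^{-1})$ is cyclic of order 4, and $\mathfrak r$ is nontrivial in it. For $d=-39,-55$ this is because the group is the class group. For $d=-15$ it is because $3\not\equiv\pm1\pmod8$. So $D_{\mathfrak r}$ contains every involution.

(iii) Suppose that two primes have $\delta=3$. An odd prime with odd $e$ has $\mathfrak m\mid2$, so one of the two, say $\mathfrak p$, divides 2. If $q=2$, then $e=1$, $f=3$ and $9\mid c$, contrary to the table. Hence $\mathfrak p=(2)$, $a=f=1$ and $3\mid c$. The table then forces $\pi\in\mathbb Z$, so $\mathfrak m\mid3$.

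The other prime therefore has norm 3, and $\mathfrak m$ is a power of it. If it is ramified, its residue degree divides 2, so it is principal and $d=-3$. If it splits, its residue degree is 3, so $27=x^2+|d|y^2$. As $d\equiv5\pmod8$, this gives $d=-11$. In both cases $|G|\le3$. ∎

## 4. Generation of ray class fields by quotients

The first lemma collects elementary facts about unions of few subgroups.

**Lemma 4.1.** *Let $E_1,\dots,E_s$ be nontrivial subgroups which cover.*

(i) *Assign to each $E_i$ a prime divisor of its order. Then, for some $p$, the Sylow $p$-subgroups of the groups assigned $p$ cover.*

(ii) *If all $E_i$ are $p$-groups, then $G\supset\mathsf C_p^2$ and $s\ge p+1$. If $s=p+1$, they are distinct and have order $p$.*

(iii) *If $s\le5$, then either the $2$-groups or the $3$-groups among the $E_i$ cover.*

*Proof.* (i) Otherwise a product of characters of the Sylow subgroups of $G$ is nontrivial on every $E_i$.

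(ii) A cyclic Sylow subgroup has a faithful character, which gives the first claim. The characters trivial on $E_i$ have density $1/|E_i|$ and include the trivial one. Hence there are at least $p+1$ distinct $E_i$. If $s=p+1$ and $|E_s|\ge p^2$, shrink the other groups to order $p$. The characters covered then have density less than $p^{-1}+(p-1)(p^{-1}-p^{-2})+p^{-2}\le1$.

(iii) Suppose not. Assign a prime $\ge5$ wherever possible. There remain $u$ groups of 2-power order, $v$ of 3-power order, and $w$ mixed groups. If $v+w\le3$, assign 3 to all the mixed ones. Otherwise $u\le1$, and we assign 2 to $\min(w,2-u)$ of them and 3 to the rest. In each case (i) contradicts (ii) or our supposition. ∎

Let $A,B$ have prime order, and put $H=\langle A,B\rangle$. Let $X$ be the set of characters nontrivial at both $A$ and $B$. Let $Y_{\mathfrak p}\subset X$ consist of those trivial on $D_{\mathfrak p}$, and put $\rho_{\mathfrak p}=|Y_{\mathfrak p}|/|X|$. The pair is exceptional exactly when $X=\bigcup Y_{\mathfrak p}$, and then $\sum\rho_{\mathfrak p}\ge1$.

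**Lemma 4.2.** *We have $\rho_{\mathfrak p}\le1/\delta$, unless $H\cong\mathsf C_p^2$ and $D_{\mathfrak p}\cap H$ is a subgroup of order $p$ other than $\langle A\rangle$ and $\langle B\rangle$. In that case $\rho_{\mathfrak p}=p/((p-1)\delta)$.*

*Proof.* Consider the extensions to $G$ of a character $\psi$ of $H$. The proportion of them trivial on $D_{\mathfrak p}$ is $|D_{\mathfrak p}\cap H|/\delta$ if $\psi(D_{\mathfrak p}\cap H)=1$, and is 0 otherwise. Average over the $\psi$ nontrivial at $A$ and $B$. ∎

Thus $\rho\le\frac14,\frac13,\frac14,\frac15$ for $\delta=5,6,8,10$ respectively, and $\rho\le\frac16$ for all other $\delta\ge5$.

**Proposition 4.3.** *There is no exceptional pair if $r\ge4$.*

*Proof.* Suppose that $(A,B)$ is exceptional, with $A,B$ of prime order. For each $\mathfrak p$ we have $e=\phi(\mathfrak p^a)\ge q-1$, and $\pi-1$ has at least $r-1$ prime ideal factors.

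**Case 1: $r=6+j$ with $j\ge0$.** According as $\mathfrak p\mid2$, $\mathfrak p\mid3$ or $\mathfrak p\nmid6$, we have $5^{-j}\mathcal N(\mathfrak m)\ge450$, $300$ or $180$. By (3.1), $5^{-j}q^f>408$, $266$ or $154$. Since $\delta\ge(q-1)f$ and $(q-1)/\log q$ increases with $q$, we get $\delta\ge9+2j$, $12+2j$ or $16+4j$. Hence
$$\sum\rho_{\mathfrak p}\le\frac2{5+j}+\frac2{6+j}+\frac{2+j}{8+2j}\le\frac{59}{60},$$
a contradiction.

**Case 2: $r=5$.** Now $\mathcal N(\mathfrak m)\ge90$, $60$ or $36$, so $q^f>72$, $q^f>45$ or $q^f\ge25$. Hence $\rho\le\frac16$ with the following exceptions, all having $a=1$. We have $\rho\le\frac15$ if $(q,f)=(2,10)$ or $(3,5)$, and $\rho\le\frac14$ in the three cases below.

- $(q,f)=(5,2)$. Then $\pi=-5$ and $\mathfrak f=6\mathfrak p_5$.
- $(q,f)=(3,4)$. The number $\mathcal N(\pi-1)\in[64,100]$ must allow four prime ideal factors, at most one of them over 3. So it is 84 or 100. The value 84 gives $d=-20$, where 2 does not split. Thus $\pi=-9$ and $\mathfrak f=10\mathfrak p_3$.
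- $(q,f)=(2,8)$. If 2 ramifies, then $\pi=16$ and $\mathfrak f=15\mathfrak p_2$. Otherwise $\mathcal N(\pi-1)\in[225,289]$ is divisible by $2\ell^2\ell'$, for distinct odd primes $\ell,\ell'$ with $\ell$ split. So $\ell=3$ and the norm is 234, 252 or 270, giving $d=-55$, $-111$ or $-95$. Only for $d=-95$ does 3 split.

Suppose first that the last possibility, with norm 270, occurs for no prime. If every $\rho\le\frac15$, then $\sum\rho_{\mathfrak p}\le\frac45+\frac16<1$. So $\mathfrak f$ is $6\mathfrak p_5$, $10\mathfrak p_3$ or $15\mathfrak p_2$, and only its ramified factor can have $\rho>\frac15$. Two factors have $\rho\le\frac16$. For the last two moduli these are the primes over 5. For $6\mathfrak p_5$ they are the primes over 3, because $3^5$ is not a square modulo 5 and hence not a norm. Thus $\sum\rho_{\mathfrak p}\le\frac14+\frac25+\frac26<1$.

So $d=-95$, and the prime factors of $\mathfrak f$ are the five primes dividing 30. The class group is cyclic of order 8. It is generated by $\mathfrak p_2$, and also by $\mathfrak p_3$, since 2 and 3 are nonresidues modulo 5. The primes over 3 therefore have $\rho\le\frac18$, and the other three must have $\rho=\frac14$. By Lemma 4.2, $AB$ is an involution in $D_{\mathfrak p_2}\cap D_{\mathfrak p_5}$. As $D_{\mathfrak p_2}$ maps isomorphically onto the class group, $AB$ is a square outside $G_0$. This contradicts Lemma 3.1(iii) for $\mathfrak p_5$ and $K(\sqrt{-3})$.

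**Case 3: $r=4$.** We first show that $q^f\ge17$. Otherwise $\mathcal N(\pi-1)\le25$, so $\pi-1=\ell\beta$ with $\ell$ split and $(\ell,\mathcal N\beta)\in\{(2,3),(2,5),(2,6),(3,2)\}$. Rows 3 and 5 of the table exclude the first two. The third gives $\mathcal N\pi=25+2\,\mathrm{Tr}\,\beta\ge17$. The fourth gives $d=-8$ and $\mathcal N\pi=19$.

Hence $\delta\ge5$. Moreover, $\delta\le8$ implies $a=1$ and $q\in\{2,3,5\}$, with $q\ne5$ if $\delta\le7$. The modulus $\mathfrak f=(6)$ is impossible, since by Lemma 3.1(iv) two sets of density at most $\frac13$ would exhaust $X$. So some prime has $\delta\ge8$. Lemma 4.2 then gives $\sum\rho_{\mathfrak p}<1$ unless $H\cong\mathsf C_2^2$.

Suppose that the 2-groups in our family do not cover. Apply Lemma 4.1(i), (ii) to every assignment of odd primes to the other groups. It shows that all four $\delta_{\mathfrak p}$ have the form $3\cdot2^b$. Assigning 2 to one $D_{\mathfrak p}$ and 3 to the others then gives $b=1$. So all $\delta_{\mathfrak p}=6$, which is false.

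Thus the 2-groups cover. It follows that all four $D_{\mathfrak p}$ have order 8, and contain $AB$ but not $A$. Since $\mathfrak f\ne(6)$, some prime has $(q,f)=(5,2)$.

If its $\pi$ is not rational, then $\mathcal N(\pi-1)=18,20,24,28$ or $30$, with $d=-4,-4,-24,-24$ or $-84$. The first four would need 2 or 3 to split. So $d=-84$ and $\mathfrak f=5\mathfrak p_2\mathfrak p_3$.

If $\pi$ is rational, then $\pi=-5$. So $\mathfrak f=3\mathfrak p_2\mathfrak p_5$ with 3 split, or $\mathfrak f=2\mathfrak p_3\mathfrak p_5$ with 2 split. Apply (3.1) to $\mathfrak p_3$, which has $f=4$. For the first modulus it gives $82-t=90$ and $d=-260$. For the second it gives $82-t=100$, since 80 would give $d=-20$. So in the second case 3 ramifies, and (3.1) for $\mathfrak p_2$ gives $257-t\in\{240,270\}$, whence $d=-15$. But then $|G|=8$ and $A\in D_{\mathfrak p}$.

We are left with $(-84,\,5\mathfrak p_2\mathfrak p_3)$ and $(-260,\,3\mathfrak p_2\mathfrak p_5)$. In both, $D_{\mathfrak p_2}$ is cyclic of order 8 and $\mathfrak p_2^2$ is principal, so $AB\in G_0$. By the table, the split factors $\mathfrak q,\bar{\mathfrak q}$ have order $f_{\mathfrak q}$ in the class group. Lemma 3.1(i), (ii) gives $AB\in I_{\mathfrak q}\cap I_{\bar{\mathfrak q}}=1$, a contradiction. ∎

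**Proposition 4.4.** *Suppose that $\mathfrak f$ has no special prime, and that $(A,B)$ is exceptional with $A,B$ of prime order. Then one of the following holds:*

- *$\mathfrak f^2=(10)$, $d/5\equiv\pm2\pmod5$ and $d\ne-40$;*
- *$(d,\mathfrak f)=(-19,(5))$ or $(-55,2\mathfrak p_5)$.*

*Moreover, $A$ and $B$ are involutions in $D_{\mathfrak p}D_{\mathfrak q}\setminus D_{\mathfrak p}$. Here $\mathfrak p,\mathfrak q$ are the prime factors of $\mathfrak f$, or those over $2$ when $d=-55$.*

*Proof.* We have $r\le3$, and no $D_{\mathfrak p}$ is trivial. By Lemma 4.1(iii) there is a minimal covering subfamily consisting of $p$-groups, with $p=2$ or $3$. Define $H$, $X$ and $Y_{\mathfrak p}$ using only those of $A,B$ which occur in it. Lemma 4.2 still applies. If $p=3$, Lemma 3.2(iii) gives $\sum\rho_{\mathfrak p}\le\frac12+\frac26<1$. So $p=2$, and no $\delta$ equals 2, by Lemma 3.2(ii).

Let $Z=\langle AB\rangle$ if $H\cong\mathsf C_2^2$, and $Z=1$ otherwise. Then $X$ is a coset in the character group. For $D_{\mathfrak p}$ in the subfamily, $Y_{\mathfrak p}$ is a coset of density $1/[D_{\mathfrak p}Z:Z]\le\frac12$ in $X$. At most three of these exhaust $X$, so one has density $\frac12$. For this prime $\mathfrak p$ we get $\delta=4$, $|Z|=2$ and $Z\subset D_{\mathfrak p}$. In particular both $A$ and $B$ occur, and by minimality they lie in no decomposition group of the subfamily.

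**Case 1: three decomposition groups occur.** Each of the two other cosets meets $X\setminus Y_{\mathfrak p}$ in one half of it. Hence $|D_{\mathfrak q}Z|\le8$ for all $\mathfrak q\mid\mathfrak f$. By minimality, none of the three groups $D_{\mathfrak q}Z$ contains another. So $\mathfrak f\nmid6$, by Lemma 3.1(iv). No prime is of type 5, since no $D_{\mathfrak q}$ contains $A$. By Lemma 3.2(iv), or by (3.2) if $\mathfrak p$ is odd and $\mathfrak m\mid2$, four possibilities remain.

- *$\mathfrak p^2=(2)$ and $\mathfrak f=5\mathfrak p$.* Here $d\ne-4$, as 8 divides $|G|$, and $Z=\langle[(2)]\rangle$. For both $\mathfrak q\mid5$ the group $I_{\mathfrak q}Z=G_0$ has order 8. So the two groups $D_{\mathfrak q}Z$ coincide.

- *$\mathfrak p^2=(3)$ and $\mathfrak m=\mathfrak p_2\bar{\mathfrak p}_2^2$.* Here $I_{\bar{\mathfrak p}_2}=G_0$, so $D_{\mathfrak p_2}\subset D_{\bar{\mathfrak p}_2}$.

- *$\mathfrak p^2=(3)$ and $\mathfrak m=(4)$.* A prime over 2 has $e=2$, $f\mid4$ and $12\mid\mathcal N(\pi-1)$. So it has $\delta=8$, and $d=-15$ or $-39$. Since $|G|=4h$ must exceed 8, we have $d=-39$. The group $D_{\mathfrak p_2}\cap D_{\bar{\mathfrak p}_2}$ contains $Z$ and has order at least 4. It injects into the class group $\mathsf C_4$, by Lemma 3.1(i), (ii). So $AB$ is a square outside $G_0$, contrary to Lemma 3.1(iii) for $\mathfrak p$ and $K(\sqrt{-1})$.

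- *$\mathfrak p=\mathfrak p_5$ and $\mathfrak f=2\mathfrak p$, with 2 split.* Let $P,P'\in G\cong\mathrm{Cl}(\mathfrak p)$ be the classes of the primes over 2. Then $PP'$ is the involution of $I_{\mathfrak p}$, and $PP'\notin Z$ by minimality. So $HD_{\mathfrak p}$ has exponent 2. Every $\chi$ in the coset $X\setminus Y_{\mathfrak p}$ is trivial on $P$ or $P'$, hence on $P^2$. Therefore $P^2\in HD_{\mathfrak p}$ and $P^4=1$. This makes $\mathfrak p_2$ a prime of type 5.

Each possibility gives a contradiction.

**Case 2: two groups $D_{\mathfrak p},D_{\mathfrak q}$ occur.** Then $Y_{\mathfrak p}$ and $Y_{\mathfrak q}$ are complementary halves of $X$. So both groups have order 4, and
$$D_{\mathfrak p}\cap D_{\mathfrak q}=Z,\qquad D_{\mathfrak p}D_{\mathfrak q}=D_{\mathfrak p}\times\langle A\rangle=D_{\mathfrak q}\times\langle A\rangle .$$
In particular $D_{\mathfrak p}\cong D_{\mathfrak q}$, and 8 divides $|G|$.

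If both primes are odd, they are of type 4. So let $\mathfrak p\mid2$. If $\mathfrak p$ is of type 5, then $\mathfrak q=\bar{\mathfrak p}$ is also of type 5, which gives $(-55,2\mathfrak p_5)$.

Let $\mathfrak p$ be of type 1 or 2. Then $r=2$, for otherwise Lemma 3.2(iv) would apply to $\mathfrak q$, which fits no type. As $e_{\mathfrak q}$ is a power of 2, there are three possibilities.

- *$\mathfrak f=(6)$ with 3 inert.* Here $d\ne-4,-8$, so $D_{\mathfrak p}\cap G_0=I_{\mathfrak p}$. Also $D_{\mathfrak q}=I_{\mathfrak q}$ and $G_0=I_{\mathfrak p}\times I_{\mathfrak q}$. Hence $Z=1$, which is false.

- *$\mathfrak f=2\mathfrak p_3$.* Here $e_{\mathfrak q}=1$, so both groups are cyclic and $Z=I_{\mathfrak p}\subset G_0$. Thus $\mathfrak q^2$ is principal. It is not $(3)$, because $f_{\mathfrak q}=4$. Row 9 of the table gives $d=-8$ or $-20$, and $|G|\le4$, which is false.

- *$\mathfrak f=\mathfrak p_2\mathfrak p_5$.* Here $4\mid h$ and $G\cong\mathrm{Cl}(\mathfrak q)$. The ideal class of $\mathfrak q$ has order 2. The group $D_{\mathfrak q}$ is the preimage of the subgroup it generates, and must be cyclic like $D_{\mathfrak p}$.

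  If 5 splits, then $25=x^2+y^2|d|/4$ with $xy\ne0$, and $4\mid h$ forces $d=-84$. There $\mathfrak p_2\mathfrak p_3$ lies in the ideal class of $\mathfrak q$, and its square $(6)$ is trivial in $G$. So $D_{\mathfrak q}$ is not cyclic.

  Hence 5 ramifies. The ideal $\sqrt d\,\mathfrak q^{-1}$ has square $(d/5)$, so $D_{\mathfrak q}$ is cyclic exactly when $d/5\equiv\pm2\pmod5$. Finally $d\neq-40$, since $4\mid h$. ∎

**Theorem 4.5.** *Let $K$ be any imaginary quadratic field, $\mathfrak f$ any nonzero proper ideal of $\mathcal O_K$, and $A\neq1$ any class in $\mathrm{Cl}(\mathfrak f)$. Then*
$$K_{\mathfrak f}=K\big(g_{\mathfrak f}(CA)^n/g_{\mathfrak f}(C)^n\big)\quad\text{for all }C\text{ and all }n\ne0$$
*if and only if none of the following holds.*

(a) *$\mathfrak f=\mathfrak p\mathfrak m$ with $\mathfrak p^2=(\ell)$, $\ell\in\{2,3\}$ and $\mathfrak m\mid6/\ell$, and one of the following is true, where $P$ is the Frobenius of $\mathfrak p$:*

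- (a1) *$A$ has order $2$ and $A\ne P$;*
- (a2) *$A$ has order $4$, $A^2\ne P$, and $AP$ generates the decomposition group of a prime factor of $\mathfrak m$;*
- (a3) *$\mathfrak f^2=(6)$ and $d\ne-24$.*

(b) *$\mathfrak f^2=(10)$, $d/5\equiv\pm2\pmod5$, $d\ne-40$, and $A$ is one of the two ray classes contained in the ideal class of $\mathfrak f$.*

(c) *$(d,\mathfrak f)=(-19,(5))$ or $(-55,2\mathfrak p_5)$, and $A$ is one of the two nonsquare involutions of $\mathrm{Cl}(\mathfrak f)\cong\mathsf C_4\times\mathsf C_2$.*

*In particular, there is no exception if $\mathcal N(\mathfrak f)>25$.*

*Proof.* **Case 1: $\mathfrak f$ has a special prime $\mathfrak p$.** Then $D_{\mathfrak p}=\langle P\rangle$ has order 2. By Lemma 3.1(iv) the prime factors of $\mathfrak m$ have a common decomposition group $D'$. If $\mathfrak m=\mathcal O_K$, put $D'=G$.

The pair $(A,B)$ is exceptional for $B=AP$ in (a1), and for $B=A^2P$ in (a2). In (a3), $G$ is the class group and $D'=\langle P'\rangle$ has order 2. The class $B=PP'$ of $\mathfrak f$ is nontrivial exactly when $d\ne-24$, and all admissible characters are trivial on it.

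Conversely, let $(A,B)$ be exceptional with $B$ of prime order. If $|D'|=2$ and $P\notin D'$, then Lemma 3.2(ii) gives (a3). Assume that this is not so. Then Lemma 4.1, applied to $\langle A\rangle,\langle B\rangle,\langle P\rangle,D'$, shows that $B$ is an involution different from $P$.

Each character in the coset $\{\chi:\chi(B)=\chi(P)=-1\}$ is trivial on $A$ or on $D'$. They are not all trivial on $D'$, since $D'\neq\langle BP\rangle$. If all are trivial on $A$, then $A=BP$ and (a1) holds.

Otherwise the two conditions define complementary halves of the coset. Then $A\ne P$ and $\langle A,BP\rangle$ has order 4. So either (a1) holds or $A^2=BP$. In the latter case the half with $\chi(A)=-1$ has common kernel $\langle AP\rangle\cong\mathsf C_4$. Hence $D'=\langle AP\rangle$, which is (a2).

**Case 2: there is no special prime.** By Proposition 4.4 we need only consider the moduli in (b) and (c). For each of them, $D_{\mathfrak p}=\langle x\rangle$ and $D_{\mathfrak q}=\langle y\rangle$ are distinct cyclic groups of order 4 with $x^2=y^2$:

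- In (b), this follows from the end of the preceding proof, because $\mathfrak p_2$, $\mathfrak p_5$ and $\mathfrak f$ are nonprincipal.
- For $d=-19$, the element $\pi=(1+\sqrt{-19})/2$ satisfies $\pi-1=-\bar\pi$. So these are the two inertia groups in $(\mathbb F_5^\times)^2/\{\pm1\}$.
- For $d=-55$, take $\pi=(-3\pm\sqrt{-55})/2$. Both groups map isomorphically onto the class group, and their product contains the nontrivial class $[(2)]\in G_0$.

The involutions in $D_{\mathfrak p}D_{\mathfrak q}\setminus D_{\mathfrak p}$ are $xy$ and $x^{-1}y$. These are the classes named in (b) and (c). A character equal to $-1$ on both is trivial on $x$ or on $y$, so they form an exceptional pair.

Conversely, let $(A,B)$ be exceptional with $B$ of prime order. Proposition 4.4, applied to a power of $A$, shows that $B$ is an involution. For $d=-55$ it lies in $D_{\mathfrak p_5}$. Among the characters with $\chi(B)=-1$, the proportion trivial on a subgroup $E$ is at most $1/|E|$. Hence $1\le1/|\langle A\rangle|+\frac14+\frac14$. So $A$ has order 2, and $A=x^{\pm1}y$ by Proposition 4.4. ∎

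**Remark 4.6.** The field $K(g_{\mathfrak f}(C)^n)$ is Galois over $K$, so it contains the $n$-th powers of all the quotients. Outside (a3), Theorem 4.5 provides a class $A$ satisfying (1.1) whenever $G\ne1$. Hence the theorem also contains [5, Theorem 4.6], whose hypotheses exclude (a3).

**Example 4.7.** The exception of norm 25 can be checked directly. Put $v=(g_{(0,2/5)}/g_{(0,1/5)})^5$ and $u=v^{-1}-v$. The classical equation of $X_1(5)$ is $j=-(u^2+12u+16)^3/(u+11)$. At $\tau=(-1+\sqrt{-19})/2$ we have $j=-96^3$, and the equation becomes
$$(u^2+36u+400)(u^4+80u^2-24320)=0.$$
Since $u$ is real there, $v^2+v^{-2}=u^2+2\in\mathbb Q(\sqrt5)$. So $g_{\mathfrak f}([(2)])/g_{\mathfrak f}(1)=v^{12}$ has degree at most 4, whereas $[K_{(5)}:K]=8$.

## 5. Generation of ray class fields by products

We regard $\beta\in\mathbb Z[G]$ as a function on $G$, and write $|\beta|$ for the size of its support. Let $J$ be the ideal of all $\beta$ killed by every admissible character. A *line* is a coset $\Lambda$ of some $D_{\mathfrak p}$. Its characteristic function $1_\Lambda$ lies in $J$. For a set $T$ of prime factors of $\mathfrak f$ put $D_T=\prod_{\mathfrak p\in T}D_{\mathfrak p}$, and let
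$$\varepsilon=\sum_{|T|\ge2}|D_T|^{-1}.$$
We shall decompose short elements of $J$ by removing one line at a time, much as in the decoding of expander codes [11].

**Lemma 5.1.** *If $0\ne\beta\in J$ and $3\varepsilon|\beta|\le1$, then $\beta$ takes one and the same nonzero value on at least two thirds of some line.*

*Proof.* Fix $x$ with $\beta(x)\neq0$. Choose elements $y_{\mathfrak p}\in D_{\mathfrak p}$ independently and uniformly, and put $y_T=\prod_{\mathfrak p\in T}y_{\mathfrak p}$. Every character kills $\beta\prod_{\mathfrak p}(1-y_{\mathfrak p}^{-1})$, so
$$\sum_T(-1)^{|T|}\beta(xy_T)=0.$$
Since $y_T$ is uniform on $D_T$, all terms with $|T|\ge2$ vanish with probability at least $1-\varepsilon|\beta|\ge\frac23$. So the independent variables $V_{\mathfrak p}=\beta(xy_{\mathfrak p})$ have sum $\beta(x)$ with probability at least $\frac23$.

By conditioning on the other variables, we see that every subsum takes some value with probability at least $\frac23$. Suppose this value is 0 for each single $V_{\mathfrak p}$. Then by induction it is 0 for every subsum, because $(\frac23)^2>\frac13$. This contradicts $\beta(x)\ne0$. ∎

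**Proposition 5.2.** *Suppose that $\delta_{\mathfrak p}>k$ for all $\mathfrak p\mid\mathfrak f$, and that $108k\varepsilon\le1$. If $|\alpha|\le k$ and $B\in G$ fixes $g^\alpha$, then $B\alpha=\alpha$.*

*Proof.* The element $\beta=(1-B)\alpha$ lies in $J$, and $|\beta|\le2k$. Suppose $\beta\ne0$. Lemma 5.1 gives a line $\Lambda$ with $k<|\Lambda|\le3k$. Subtracting a multiple of $1_\Lambda$ lowers $|\beta|$ by at least $|\Lambda|/3>k/3$. Repeating this, we write $\beta$ as a combination of at most five distinct such lines, with nonzero coefficients.

Two distinct lines of size at most $3k$ are disjoint, or meet in
$$|D_{\mathfrak p}\cap D_{\mathfrak q}|=\delta_{\mathfrak p}\delta_{\mathfrak q}/|D_{\mathfrak p}D_{\mathfrak q}|\le9k^2\varepsilon\le k/12$$
points. So among at most five such lines, each has more than $2k/3$ points lying on no other. A combination of three, four or five of them therefore has support larger than $2k$.

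The values of $\beta$ sum to zero, so exactly two lines occur: $\beta=c_11_{\Lambda_1}+c_21_{\Lambda_2}$. They meet, because $|\beta|\le2k$. Hence they are cosets of different subgroups.

Now $(1+B)\beta=(1-B^2)\alpha$ also has support of size at most $2k$. It involves three or four distinct lines unless $B$ preserves both $\Lambda_i$. Hence $B\beta=\beta$, that is, $(1-B)^2\alpha=0$. Applying characters gives $\beta=0$, a contradiction. ∎

**Lemma 5.3.** *If $L=\log\mathcal N(\mathfrak f)>10^6\log2$, then $\varepsilon\le21(\log L/L)^2$.*

*Proof.* Write $\mathfrak f=\mathfrak f_T\mathfrak m_T$, where $\mathfrak f_T$ is the part supported on $T$.

First let $\mathcal N(\mathfrak m_T)\ge e^{L/2}$. The kernel of $G\to\mathrm{Cl}(\mathfrak m_T)$ lies in $D_T$ and has order $\phi(\mathfrak f_T)$. If $\mathfrak b$ and $\gamma\mathfrak b$ are distinct integral ideals prime to $\mathfrak m_T$ with $\gamma\equiv1\pmod{\mathfrak m_T}$, then $(\gamma-1)\mathfrak b\subset\mathfrak m_T$. Hence integral ideals of norm less than $\mathcal N(\mathfrak m_T)/4$ lie in distinct ray classes.

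Put $Y=L/2-\log4$ and $s=|T|$. Comparing lattice points with the volume of a simplex, we find at least $Y^s/(s!\prod_T\log q_{\mathfrak p})$ ideals supported on $T$ of norm less than $e^Y$. Therefore
$$|D_T|^{-1}\le s!\prod_{\mathfrak p\in T}\frac{\log q_{\mathfrak p}}{(q_{\mathfrak p}-1)Y}.$$
These sets $T$ contribute at most $\sum_{s\ge2}(\sigma/Y)^s$ to $\varepsilon$, where
$$\sigma=\sum_{\mathfrak p\mid\mathfrak f}\frac{\log q_{\mathfrak p}}{q_{\mathfrak p}-1}\le2\sum_{p\le L}\frac{\log p}{p-1}+\frac L{L-1}\le2\log L+3 .$$
Here we used $\sum_{p\le L}(\log p)/p<\log L$ from [9], and $\sum_p\log p/(p(p-1))<0.76$. So $\sigma/Y\le4.5\log L/L$, and the contribution is at most $20.5(\log L/L)^2$.

Every other $T$ has $|D_T|\ge\phi(\mathfrak f_T)/6\ge2^{-r}e^{L/2}/6$. At most 108 prime ideals have norm $\le256$, so $r\le108+L/\log256$. These sets contribute at most $6\cdot4^re^{-L/2}\le6\cdot4^{108}e^{-L/4}<L^{-2}$. ∎

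**Theorem 5.4.** *Let $k\ge1$, and suppose that*
$$\mathcal N(\mathfrak f)>\max\{2(2^{k/2}+1)^2,\ 2^{10^6}\}.$$
*Then every $\alpha\in\mathbb Z[G]$ with at most $k$ nonzero coefficients satisfies*
$$\mathrm{Gal}\big(K_{\mathfrak f}/K(g^\alpha)\big)=\{B\in G: B\alpha=\alpha\}.$$
*For every even $k$, this conclusion fails for some $K$ and some $\mathfrak f$ of norm exactly $2(2^{k/2}+1)^2$.*

*Proof.* With $L=\log\mathcal N(\mathfrak f)$ we have $k<1.45L$. So Lemma 5.3 gives $108k\varepsilon\le3289(\log L)^2/L<1$. By Proposition 5.2 it remains to rule out a prime with $\delta\le k$.

If $q^a=2$, then (3.1) gives $\mathcal N(\mathfrak f)\le2(2^{k/2}+1)^2$, contrary to hypothesis. Let $q^a>2$. We have $q^a\le2\phi(\mathfrak p^a)\le12k$. If $\omega(\mathfrak m)>1$, then $\mathcal N(\mathfrak m)\le4$. Otherwise $e=\phi(\mathfrak p^a)\ge2$ and $q\le e+1\le3^{e/2}$, so $\mathcal N(\mathfrak m)\le4q^f\le4\cdot3^{k/2}$. In either case
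$$\mathcal N(\mathfrak f)\le48k\,3^{k/2}<70L\,\mathcal N(\mathfrak f)^{0.8},$$
which is absurd.

For the last assertion take $K=\mathbb Q(\sqrt{-21})$ and $\mathfrak f=(2^{k/2}+1)\mathfrak p_2$. Since $\mathfrak p_2^k=(-2^{k/2})$, the group $D=D_{\mathfrak p_2}$ is cyclic of order dividing $k$. The class group is $\mathsf C_2^2$, so $G$ has an involution $B\notin D$. Put
$$\alpha=\sum_{C\in D\setminus\{1\}}C-B.$$
Then $|\alpha|\le k$. The stabilizer of $\alpha$ is trivial, because $\alpha$ has just one negative coefficient. But $\chi(\alpha)=-1-\chi(B)$ for every admissible $\chi$. By Proposition 2.2, $B$ fixes $g^{n\alpha}$ for some $n\neq0$. ∎

**Remark 5.5.** (i) Under the hypothesis of the theorem, any $k$ invariants belonging to distinct classes are multiplicatively independent. Indeed $g^\alpha=1$ makes $\alpha$ constant on $G$, while $|G|>k$.

(ii) We have not optimized the constant $2^{10^6}$. It is irrelevant for $k\ge10^6$. It cannot simply be dropped, since for $k=2$ the other bound is 18 and Example 4.7 has norm 25. We do not determine the optimal bound for general products when $k$ is small.

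## 6. Application to smaller generators

Let $\theta=\sqrt d/2$ if $d$ is even, and $\theta=(-1+\sqrt d)/2$ if $d$ is odd.

**Corollary 6.1.** *Let $N\ge2$ and $(d,N)\ne(-19,5)$. Let $\beta=s\theta+t\in\mathcal O_K$ be prime to $N$ and not congruent modulo $N$ to a root of unity of $K$. Put*
$$\gamma=g_{(s/N,\,t/N)}(\theta)/g_{(0,\,1/N)}(\theta).$$
*Then $\gamma^m$ is a unit generating $K_{(N)}$ over $K$ in each of the following cases:*

(i) *$m=\gcd(2,N)N$.*

(ii) *$m=\gcd(12,\gcd(2,N)N)$, $\beta$ is prime to $6N$, and $\mathcal N(\beta)\equiv1$ modulo the number of roots of unity in $K_{(N)}$.*

(iii) *$4\mid d$, $s=0$, $m\mid N$, $m\equiv N\pmod2$, and $m(t^2-1)\equiv0\pmod{\gcd(2,N)N}$. In this case $\gamma^m$ is real.*

*Proof.* Let $\mathfrak f=N\mathcal O_K$. Then $\gamma^{12N}=g_{\mathfrak f}([(\beta)])/g_{\mathfrak f}(1)$ and $[(\beta)]\ne1$. Apart from $(-19,(5))$, each modulus listed in Theorem 4.5 is divisible exactly once by a ramified prime, and so differs from $\mathfrak f$. Hence any nonzero power of $\gamma$ lying in $K_{(N)}$ is a unit and a generator.

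The membership $\gamma^m\in K_{(N)}$ follows from [5, Lemma 5.1] in (i), from [5, Lemmas 3.5 and 5.1] in (ii), and from [5, Propositions 2.1 and 3.1] in (iii). Reality is [5, Lemma 6.2]. ∎

As in [5, §6], every minimal polynomial $F\in\mathbb Z[X]$ arising from (iii) can be used in Cho's criterion [2]. Let $d=-4n$, and let $p$ be an odd prime dividing neither $nN$ nor the discriminant of $F$. Then $p=x^2+ny^2$ with $x\equiv1$ and $y\equiv0\pmod N$ if and only if $(\frac{-n}p)=1$ and $F$ has a root modulo $p$.
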